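\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\RS}{\mathbb R^N_*}
\newcommand{\eps}{\varepsilon}
\title{\bf Sharp gradient bounds and isolated singularities of signed solutions of quasilinear Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We consider $-\Delta_pu+|\nabla u|^q=0$, $1<p\le N$, with no assumption on the sign, size or symmetry of $u$. For every $q\ge q_c=\frac{N(p-1)}{N-1}$ we find all solutions in $\R^N\setminus\{0\}$, obtain the best constant in the universal gradient estimate there, and classify isolated singularities completely. This settles questions left open by Bidaut-V\'eron, Garcia-Huidobro and V\'eron, and by Bidaut-V\'eron. Radial symmetry persists slightly below $q_c$ and fails below the critical exponent for boundary singularities. For $N=p=2$ it holds if and only if $q\ge 3/2$.}\smallskip

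\noindent{\footnotesize{\it 2020 Mathematics Subject Classification}. 35J92, 35A21, 35B06, 35B45.\\
{\it Key words}. $p$-Laplacian; gradient estimates; isolated singularities; radial symmetry.}

\tableofcontents

\section{Introduction}

Throughout, $N\ge p>1$ and $q>p-1$. By a solution of
\begin{equation}\label{E}
-\Delta_pu+|\nabla u|^q=0
\end{equation}
we mean a $C^1$ function, of arbitrary sign, which satisfies \eqref{E} in the sense of distributions. Three problems are addressed:\smallskip

\noindent 1- The constant in the universal gradient estimate.

\noindent 2- The solutions in $\RS=\R^N\setminus\{0\}$.

\noindent 3- The behaviour of an arbitrary solution at an isolated singularity.\smallskip

\noindent We use the notation
\[
n=N-1,\quad m=p-1,\quad s=q+1-p,\quad a=\frac1s,\quad \beta=a-1,\quad c=n-ma,\quad \kappa=\frac{n}{ma}.
\]
The critical exponent is $q_c=Nm/n$, and $q>q_c\iff c>0\iff\kappa>1$. In that range we denote by $U_K$, $K\ge0$, the radial solution in $\RS$ defined up to a constant by
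\[
U_K'(r)=\left(r/c+Kr^\kappa\right)^{-a}.
\]

Extending work of Lasry and Lions \cite{LL,Li}, Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite[Theorem A]{BGV} proved that $|\nabla u|^s\le C/{\rm dist}(x,\partial\Omega)$ for any solution in a domain $\Omega$. Han, He and Wang \cite{HHW} obtained this estimate on manifolds under a Ricci bound alone. The constant is not specified in these results. Put
\[
A=\frac{n(a+1)}2,\qquad \Lambda=|ma-A|+\max\left\{A^2,\ na(1-a+ma)\right\}^{1/2}.
\]

\begin{thm}\label{A}
{\rm(i)} Any solution in $B_R(x_0)$ satisfies
\begin{equation}\label{ball}
|\nabla u(x)|^s\le\frac{2\Lambda R}{R^2-|x-x_0|^2}.
\end{equation}
Hence $|\nabla u|^s\le2\Lambda/{\rm dist}(x,\partial\Omega)$ in any domain $\Omega$.

\noindent{\rm(ii)} If $q\ge q_c$, any solution in $\RS$ satisfies
\[
|\nabla u(x)|^s\le\Big(N-1-\frac{p-1}{q+1-p}\Big)\frac1{|x|}.
\]
The constant is optimal. If $q>q_c$, equality at one point forces $u-U_0$ to be constant.
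\end{thm}

Part (i) comes from the Bernstein method, as in \cite{BGV}. Its constant is optimal when $q=p=N$, and within a factor $6$ of the best one for all $q\ge p$. We do not know the best constant for a ball in general. Part (ii) is a consequence of the next result.

\begin{thm}\label{B}
Let $u$ be a solution in $\RS$.

\noindent{\rm(i)} If $q=q_c$, then $u$ is constant.

\noindent{\rm(ii)} If $q>q_c$, then $u$ is constant or $u=U_K+{\rm const}$ for some $K\ge0$.

\noindent{\rm(iii)} If $q<q_c$ and $u$ is bounded from above or from below near $0$, then $u$ is radial.
\end{thm}

Radial symmetry was known for nonnegative solutions when $q<q_c$ \cite{BGV}, and for $q=p$, where \eqref{E} reduces to the $p$-Laplace equation \cite{KV}. Bidaut-V\'eron \cite[Introduction]{BV} states it as an open problem for $q>p$, even for solutions of one sign. Theorem \ref{B} also shows that for $q\ge q_c$ a solution $|x|^{-\beta}\omega(x/|x|)$ has constant profile $\omega$. In the remark closing Section 3 of \cite{BGV}, this uniqueness question is singled out as the main obstacle to describing supercritical singularities.

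For $q\ge q_c$, Theorem D of \cite{BGV} gives the precise behaviour of singular solutions only when they are radial and negative. We remove both assumptions.

\begin{thm}\label{C}
Let $q\ge q_c$ and let $u$ be a solution in $B_1\setminus\{0\}$. Either $u$ extends to a $C^1$ solution in $B_1$, or, as $x\to0$,
\begin{align}
\nabla u(x)&=\Big(\frac c{|x|}\Big)^a\Big(\frac x{|x|}+o(1)\Big)&&\text{if }q>q_c,\label{sup}\\
\nabla u(x)&=\Big(\frac{n}{|x|\ln(1/|x|)}\Big)^a\Big(\frac x{|x|}+o(1)\Big)&&\text{if }q=q_c.\label{crit}
\end{align}
\end{thm}

Radial solutions realize both behaviours. By integration, a singular solution satisfies
\[
\begin{array}{ll}
u\sim-\beta^{-1}n^a|x|^{-\beta}(\ln(1/|x|))^{-a}&\text{if }q=q_c<p,\\[1mm]
u\sim-\beta^{-1}c^a|x|^{-\beta}&\text{if }q_c<q<p,\\[1mm]
u\sim(N-p)\ln|x|&\text{if }q=p<N,\\[1mm]
u\sim-n\ln\ln(1/|x|)&\text{if }q=p=N,\\[1mm]
u-u(0)\sim|\beta|^{-1}c^a|x|^{|\beta|}&\text{if }q>p.
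\end{array}
\]

Call the singularity at $0$ {\it anisotropic} if $u$ is unbounded both from above and from below near $0$. For $q<q_c$, all other isolated singularities are classified by Theorems C and D of \cite{BGV}, after adding a constant to $u$. It remains to decide when anisotropic ones occur.

By \cite{PV} there is a unique $\beta_*>0$ for which a half-space carries a positive $p$-harmonic function $|x|^{-\beta_*}\psi(x/|x|)$ vanishing on the boundary away from $0$. The profile $\psi$ is unique up to a factor, hence axially symmetric. The number $q_*=p-\beta_*/(\beta_*+1)$ is the critical exponent for boundary singularities found in \cite{BGV2}. It equals $(N+1)/N$ if $p=2$, and $N-\frac12$ if $p=N$.

\begin{thm}\label{D}
{\rm(i)} There is $q_0=q_0(N,p)<q_c$ such that for $q>q_0$ no solution has an anisotropic singularity. In particular all solutions in $\RS$ are then radial.

\noindent{\rm(ii)} If $p-1<q<q_*$, there is a solution $|x|^{-\beta}\omega(x/|x|)$ in $\RS$ with $\omega$ changing sign.
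\end{thm}

We expect $q_*$ to be the exact threshold, but we can prove this only in the following case. For other $(N,p)$ the range $q_*\le q\le q_0$ remains open.

\begin{thm}\label{Pl}
Let $N=p=2$. Anisotropic singularities exist if and only if $q<3/2$. All solutions in $\R^2\setminus\{0\}$ are radial if and only if $q\ge3/2$.
\end{thm}

Analogous questions for $\Delta u=|u|^{q-1}u$ were studied in \cite{Ve,CMV}. Several of our tools are adapted from elsewhere: rescaling at the singular point \cite{KV,BGV}, reflection in hyperplanes \cite{GNN}, doubling of variables \cite{IL}, and a translation argument of Barles and Busca \cite{BB} for degenerate comparison. Lemma \ref{peak} is a variant of the classical selection of P\'olya peaks.

\section{A priori estimates in a domain of $\R^N$}

We use the following regularity results \cite{DB,To}. A bounded $W^{1,p}_{loc}$ solution of $\Delta_pv=h$, with $h\in L^k_{loc}$ and $k$ large, satisfies interior $C^{1,\alpha}$ estimates. So does a bounded solution of $\Delta_pv=\eps|\nabla v|^q$ when $q\le p$ and $\eps$ is bounded. In particular, solutions of \eqref{E} are smooth where $\nabla u\ne0$, and a family of solutions with locally bounded gradients is relatively compact in $C^1_{loc}$ modulo constants.

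\subsection{The gradient estimate}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Where $\nabla u\neq0$, set $g=\ln|\nabla u|$, $f=|\nabla u|^s$, $\nu=\nabla u/|\nabla u|$ and $H={\rm div}\,\nu$. The equation reads $H+mg_\nu=f$. The symmetry of $D^2u$ gives
\[
\partial_\nu\nu=\nabla g-g_\nu\nu=:\nabla'g.
\]
Let $S$ be the second fundamental form of the level set and $g_{\nu\nu}=D^2g(\nu,\nu)$. Taking the divergence,
\[
\partial_\nu H+|S|^2=\Delta g-\partial_\nu(g_\nu)-Hg_\nu .
\]
Here $\partial_\nu(g_\nu)=g_{\nu\nu}+|\nabla'g|^2$, $\partial_\nu H=sfg_\nu-m\partial_\nu(g_\nu)$ and $|S|^2\ge H^2/n$. Therefore
\begin{equation}\label{boch}
\Delta g+(m-1)g_{\nu\nu}\ge\frac{H^2}n+(H+sf)g_\nu+(1-m)|\nabla'g|^2 .
\end{equation}

After shrinking the ball and replacing $u$ by $R^\beta u(x_0+Rx)$, we may assume that $u$ is a nonconstant solution near $\overline B_1$. Let $\chi=(1-|x|^2)/2$ and let $x$ be a maximum point of $\chi f$. At $x$,
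\[
\nabla g=\frac{ax}\chi,\qquad D^2g\le\frac{aI}\chi+\frac{a\,x\otimes x}{\chi^2}.
\]
Put $r=|x|$, $\tau=x\cdot\nu$ and $h=\chi H$, so that $\chi f=h+ma\tau$. Multiplying \eqref{boch} by $n\chi^2$ and completing the square, we get
\[
(h+A\tau)^2\le A^2\tau^2+\tfrac12na(n+m)(1-r^2)+na(1-a+ma)(r^2-\tau^2).
\]
The weights $\tau^2$, $1-r^2$, $r^2-\tau^2$ are nonnegative with sum $1$, and $\frac12na(n+m)\le n^2a\le A^2$. Hence $\chi f=(h+A\tau)+(ma-A)\tau\le\Lambda$.
\end{proof}

\noindent{\it Remark.} If $q=p=N$ then $\Lambda=n$. For $|e|=1$ the function $(1-|x|^2)/|x-e|^2$ is $N$-harmonic by conformal invariance, and $-n$ times its logarithm gives equality in \eqref{ball} throughout $B_1$.

If $q\ge p$ then $a\le1$ and $\Lambda=\max\{ma,2A-ma\}\le3\max\{ma,c\}$. The function $U_0$ and the one-dimensional solution with $|\nabla u|^s=ma/x_N$ show that no constant smaller than $\max\{ma,c\}$ is valid in all domains. This gives the factor $6$.

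\subsection{Applications}

By Theorem \ref{A}(i), $|\Delta_pu|\le2\Lambda|\nabla u|^{p-1}/{\rm dist}(x,\partial\Omega)$. Thus Serrin's Harnack inequality \cite{Se} applies with scale-invariant constants, as observed in \cite{BGV}. If $u$ is a solution in $\{r/2<|x|<2r\}$ and $w=\pm u+{\rm const}$ is nonnegative there, then
\begin{equation}\label{har}
\max_{|x|=r}w\le C(N,p,q)\min_{|x|=r}w .
\end{equation}
The Harnack inequality also shows that a solution is constant near any point of local extremum.

\begin{lemma}\label{comp}
Let $u,v$ be solutions in an open set $D$ and let $0<\lambda\le1$. If $\limsup(\lambda u-v)\le0$ at each point of $\partial D$, and at infinity if $D$ is unbounded, then $\lambda u\le v$.
\end{lemma}

\begin{proof}
Otherwise there is an open $D'\Subset D$ with $\max_{\overline{D'}}(\lambda u-v)>\max_{\partial D'}(\lambda u-v)$. This persists under small changes of $\lambda$, so we may assume $\lambda<1$. For small $h$ the maximum
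\[
M(h)=\max_{x\in\overline{D'}}\big(\lambda u(x+h)-v(x)\big)
\]
is attained only in $D'$. At a maximum point the two functions have the same gradient $\xi$. If $\xi\ne0$, both are smooth there, and comparing Hessians gives $\lambda^{-s}|\xi|^q\le|\xi|^q$, which is false. So $\xi=0$, and $M(h')\ge M(h)-o(|h'-h|)$. The Lipschitz function $M$ therefore has zero gradient almost everywhere, and is constant.

Let $x_0$ be a maximum point for $h=0$. The inequalities $\lambda u(x_0+h)-v(x_0)\le M(0)$ and $\lambda u(x_0)-v(x_0-h)\le M(0)$ show that $x_0$ is a local maximum of $u$ and a local minimum of $v$. Both are then constant near $x_0$. The set of maximum points is thus nonempty, compact and open, which is absurd.
\end{proof}

\section{Singularities in a domain}

Let $\mu=|x|^{(p-N)/(p-1)}$ if $p<N$, and $\mu=-\ln|x|$ if $p=N$. We need three results of Serrin \cite{Se} and Kichenassamy and V\'eron \cite{KV}.\smallskip

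\noindent(K1) A $p$-harmonic function in $\RS$ which is positive, or bounded in modulus by $C(1+|\mu|)$, has the form $c_1+c_2\mu$.

\noindent(K2) A bounded $p$-harmonic function in a punctured ball extends to a $p$-harmonic function in the ball.

\noindent(K3) A positive $N$-harmonic function $v$ in a punctured ball is either bounded near $0$, or satisfies $v\sim k\mu$ and $|x|\nabla v+kx/|x|\to0$ for some $k>0$.

\subsection{Radial solutions}

If $u$ is radial, $r^n|u'|^{p-2}u'$ solves a locally Lipschitz first order equation which has $0$ as a solution. So $u'\neq0$ unless $u$ is constant. Writing $u'={\rm sgn}(y)|y|^{-a}$ turns \eqref{E} into the linear equation $ma\,y'=ny/r-1$, whose solutions are
\begin{equation}\label{y}
y_K=\frac rc+Kr^\kappa\quad(c\ne0),\qquad y_K=Kr-\frac{r\ln r}n\quad(c=0),\qquad K\in\R.
\end{equation}
The function $y_K$ has no zero in $(0,\infty)$ exactly when $c\ne0$ and $cK\ge0$. Theorem \ref{B} therefore reduces to radial symmetry.

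\begin{lemma}\label{up}
If $q\ge q_c$ and $u$ is a solution in a neighbourhood of $\overline B_R\setminus\{0\}$, then $u\le\max_{\partial B_R}u$ in $B_R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Choose $K$ so that $y_K(\eps)=0$. Then $y_K<0$ on $(\eps,\infty)$, and $V_\eps(r)=\int_r^R|y_K|^{-a}$ is a solution with $V_\eps'\to-\infty$ as $r\downarrow\eps$. For small $\eta>0$, the radial derivative of $u-V_\eps$ is positive on $|x|=\eps+\eta$. By Lemma \ref{comp}, the maximum of $u-V_\eps$ over $\{\eps+\eta\le|x|\le R\}$ is then attained on $\partial B_R$. Finally $V_\eps\to0$ pointwise as $\eps\to0$, because $\kappa\ge1$.
\end{proof}

\subsection{Removable singularities}

Let $u$ be a solution in $B_1\setminus\{0\}$. Fix a unit vector $e$ and set $G(r)=\max_{|x|=r}|\nabla u|$. Then $rG(r)^s\le2\Lambda$ for $r\le1/2$.

\begin{lemma}\label{peak}
Let $0<\delta<\gamma$. Assume that, as $r\to0$, $r^\gamma G\to0$ and $r^\delta G$ is unbounded. Then there are $r_j\to0$ such that the functions $v_j(x)=\big(u(r_jx)-u(r_je)\big)/\big(r_jG(r_j)\big)$ satisfy, for $0<|x|\le1/(2r_j)$,
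\[
\Delta_pv_j=r_jG(r_j)^s|\nabla v_j|^q,\qquad|\nabla v_j|\le\max\{|x|^{-\delta},|x|^{-\gamma}\},\qquad\max_{|x|=1}|\nabla v_j|=1 .
\]
\end{lemma}

\begin{proof}
Let $r_j$ maximize $G(r)/(r^{-\delta}+j^{-1}r^{-\gamma})$ on $(0,\frac12]$. The maxima tend to infinity, so $r_j\to0$. Maximality gives $G(r_jt)\le G(r_j)\max\{t^{-\delta},t^{-\gamma}\}$.
\end{proof}

\begin{prop}\label{rem}
If $rG^s\to0$ and $G=O(r^{-\gamma_0})$ for some $\gamma_0<n/m$, then $u$ extends to a $C^1$ solution in $B_1$.
\end{prop}

\begin{proof}
Take $\max\{\gamma_0,0\}<\gamma<n/m$ and $0<\delta<\min\{1,\gamma\}$. Suppose $r^\delta G$ is unbounded. A subsequence of the $v_j$ converges in $C^1_{loc}(\RS)$ to a nonconstant $p$-harmonic function $v$, with $v=o(\mu)$ at $0$ and $v=o(|x|)$ at infinity. Comparison with ${\rm const}\pm\eps\mu$ shows that $v$ is bounded near $0$, so $v$ is entire by (K2). The interior gradient estimate on large balls then makes $v$ constant, a contradiction.

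Hence $G=O(r^{-\delta})$ for every $\delta>0$. It follows that $u$ is bounded, that \eqref{E} holds weakly across $0$, and that $|\nabla u|^q\in L^k_{loc}(B_1)$ for all finite $k$. Thus $u\in C^{1,\alpha}_{loc}(B_1)$.
\end{proof}

\subsection{Classification of isolated singularities}
\subsubsection{Global solutions}

\begin{proof}[Proof of Theorem \ref{B}]
If $q=p$, then $e^{-u/m}$ is positive and $p$-harmonic, and (K1) applies. In the other cases we use the bound $|\nabla u|\le C|x|^{-a}$.\smallskip

\noindent{\it Case $q<p$.} Since $a>1$, $u$ has a limit at infinity, which we take to be $0$. By hypothesis or by Lemma \ref{up}, $u$ is bounded on one side near $0$. By \eqref{har}, either $u$ is bounded on a sequence of spheres shrinking to $0$, or $u\to+\infty$, or $u\to-\infty$ as $x\to0$.

Consider the first alternative and fix $R$. For large $K$ we have $y_K>0$ on $(0,R]$. The function $W_K(r)=\int_r^Ry_K^{-a}$ tends to $+\infty$ as $r\to0$, because $a>1$ and $a\kappa\ge1$. Since $-W_K$ is a solution, Lemma \ref{comp} gives $u\ge\min_{\partial B_R}u-W_K$. Letting $K\to\infty$, we get $u\ge\min_{\partial B_R}u$ in $B_R\setminus\{0\}$. Also $u\le\max_{\partial B_R}u$, by Lemma \ref{up} if $q\ge q_c$ and by the same argument with $K\to-\infty$ if $q<q_c$. Letting $R\to\infty$ gives $u=0$.

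Suppose $u\to-\infty$ at $0$. For a unit vector $\sigma$ and $t>0$, let $u^t(x)=u(x+2(t-x\cdot\sigma)\sigma)$. Both $u$ and $u^t$ are solutions in $\{x\cdot\sigma>t\}\setminus\{2t\sigma\}$. They agree on the hyperplane and tend to $0$ at infinity, while $u^t\to-\infty$ at $2t\sigma$. So $u^t\le u$ in this set. Letting $t\to0$ and then changing $\sigma$ into $-\sigma$, we find that $u$ is symmetric about every hyperplane through $0$. The case $u\to+\infty$ is the same with the inequality reversed.\smallskip

\noindent{\it Case $q>p$.} Now $a<1$, so $u$ extends continuously to $0$. We normalize $u(0)=U_K(0)=0$; then $|u|\le C|x|^{1-a}$. Assume that $u$ is not constant.\smallskip

{\it Step 1: $u>0$ in $\RS$.} For small $L>0$ the function
\[
Q(x,z)=u(x)-u(z)-L|x-z|
\]
is positive somewhere. Outside a large ball $|\nabla u|\le L/4$, and two points $x,z$ outside that ball are joined outside it by a path of length at most $\frac\pi2|x-z|$. Together with the sublinear growth of $u$, this shows that $\{Q>0\}$ is bounded. Let $(\bar x,\bar z)$ be a maximum point of $Q$; then $\bar x\ne\bar z$.

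Suppose that $\bar x\neq0$ and $\bar z\neq0$. Consider $h(\xi)=u(\bar x+\xi)-u(\bar z+\xi)$ on the connected set $\R^N\setminus\{-\bar x,-\bar z\}$. We have $h\le h(0)$. At a point where $h=h(0)$, the two gradients are equal and have length $L$. Near such a point $h$ solves a linear uniformly elliptic equation without zero order term, so it is locally constant by Hopf's maximum principle. Hence $h$ is constant, which contradicts the boundedness of $\{Q>0\}$.

If $\bar z=0$, then $Q(\bar x,z)\le Q(\bar x,0)$ gives $u(z)\ge-L|z|$ for all $z$. If $\bar x=0$, we get likewise $u(x)\le L|x|$ for all $x$. Letting $L\to0$, we conclude that $u\ge0$ everywhere or $u\le0$ everywhere. In the second case $u$ vanishes somewhere on $\partial B_1$ by Lemma \ref{up}, and so $u\equiv0$, which is excluded. Thus $u\ge0$, and $u>0$ in $\RS$ by \eqref{har}.\smallskip

{\it Step 2: end of the proof.} Let $\overline u(R)$ and $\underline u(R)$ be the maximum and minimum of $u$ on $\partial B_R$. By Lemma \ref{up}, $\overline u$ is nondecreasing, and \eqref{har} applied to $\overline u(2R)-u$ gives
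\[
\overline u(2R)-\underline u(R)\le C\big(\overline u(2R)-\overline u(R)\big).
\]
If $\liminf_{R\to\infty}\overline u(2R)/\overline u(R)=1$, then $\underline u(R_j)/\overline u(R_j)\to1$ for some $R_j\to\infty$. For an orthogonal map $O$ and $\lambda<1$, Lemma \ref{comp} in $B_{R_j}\setminus\{0\}$ gives $\lambda u(Ox)\le u(x)$ for large $j$. So $u$ is radial.

Otherwise $\overline u$ grows at least like a positive power of $R$, and so does $\underline u$ by \eqref{har}. For $K>0$ we have $U_K(R)=O(\ln R)$. By comparison $u\ge U_K$, and letting $K\to0$ gives $u\ge U_0$.

For $K<0$, the formula $U_K(r)=\int_0^ry_K^{-a}$ defines a solution up to the zero $R_K$ of $y_K$, where its slope tends to $+\infty$. As in Lemma \ref{up}, the maximum of $u-U_K$ on a slightly smaller ball is not attained on the outer sphere. It is therefore attained at $0$, and $u\le U_K$. Since $R_K\to\infty$ as $K\uparrow0$, we obtain $u\le U_0$. Thus $u=U_0$.
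\end{proof}

Theorem \ref{A}(ii) follows, because $r|U_K'|^s=c/(1+cKr^{\kappa-1})$.

\subsubsection{Local behaviour}

\begin{lemma}\label{dich}
Let $\ell,\sigma>0$ and let $\zeta$ be continuous on some interval $(0,r_0)$. Assume that each sequence $r_j\to0$ has a subsequence along which $\zeta(r_jt)\to\ell/(1+Kt^\sigma)$, locally uniformly in $t>0$, for some $K\in[0,\infty]$. Then $\zeta(r)$ tends to $0$ or to $\ell$ as $r\to0$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,\ell)$. Along sequences with $\zeta(r_j)=\tau$ the limit is strictly decreasing. So for small $r$, the equality $\zeta(r)=\tau$ implies that $\zeta>\tau$ on $[r/4,r/2]$ and $\zeta(2r)<\tau$.

Suppose that $\zeta$ takes the value $\tau$ arbitrarily close to $0$. Take a small $r$ with $\zeta(r)=\tau$, and the largest $r'\le r/4$ with $\zeta(r')=\tau$. Then $\zeta>\tau$ on $(r',r/2]$, which contains $2r'$, a contradiction. As $\tau$ is arbitrary, $\zeta$ has a limit in $[0,\ell]$. The limiting functions are then constant, so $K=0$ or $K=\infty$.
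\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The solutions $T_ru(x)=r^\beta(u(rx)-u(re))$ have gradients bounded by $C|x|^{-a}$. They are relatively compact in $C^1_{loc}(\RS)$, and their limits as $r\to0$ are given by Theorem \ref{B}.\smallskip

\noindent{\it Case $q>q_c$.} Lemma \ref{dich} applies to $\zeta=rG^s$, with $\ell=c$ and $\sigma=\kappa-1$. If $\zeta\to0$, Proposition \ref{rem} applies with $\gamma_0=a<n/m$. If $\zeta\to c$, every limit is $U_0$ up to a constant, and this is \eqref{sup}.\smallskip

\noindent{\it Case $q=q_c<p$.} Here $a=n/m$ and $\mu=|x|^{-\beta}$. All limits of $T_ru$ are constant, so $rG^s\to0$ and $u=o(|x|^{-\beta})$. By Lemma \ref{up}, $w=k-u\ge1$ near $0$ for some constant $k$. The functions $w_r(x)=w(rx)/w(re)$ are locally bounded by \eqref{har}, and they satisfy
\[
-\Delta_pw_r=(r^\beta w(re))^s|\nabla w_r|^q,
\]
where the coefficient tends to $0$. By (K1), their $C^1_{loc}$ limits have the form $c_1+c_2|x|^{-\beta}$ with $c_i\ge0$ and $c_1+c_2=1$. So Lemma \ref{dich} applies to $\zeta(r)=r\max_{|x|=r}|\nabla w|/w$, with $\ell=\sigma=\beta$.

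If $\zeta\to0$, then $w=O(|x|^{-\eps})$ and $G=O(r^{-1-\eps})$ for all $\eps>0$, and Proposition \ref{rem} applies.

If $\zeta\to\beta$, then $w_r\to|x|^{-\beta}$ in $C^1_{loc}$. Hence $\nabla u=P(|x|)(x/|x|+o(1))$ with $P(r)=\beta w(re)/r$. Let $\Phi(r)$ be $r^n$ times the mean of $|\nabla u|^{p-2}\partial_ru$ on $\partial B_r$. Then $\Phi\sim r^nP^m$. By the divergence theorem and the identity $q/m=1+1/n$,
\[
\Phi'\sim r^nP^q\sim\Phi^{1+1/n}/r .
\]
Thus $\Phi^{-1/n}\sim n^{-1}\ln(1/r)$, which gives \eqref{crit}.\smallskip

\noindent{\it Case $q=p=N$.} Apply (K2) and (K3) to $v=e^{-u/n}$. If $v$ is bounded, its extension is positive by the strong maximum principle, and $u$ is regular. Otherwise $\nabla u=-n\nabla v/v$ satisfies \eqref{crit}.
\end{proof}

\section{Anisotropic singularities}

\subsection{Exponents close to $q_c$}

\begin{lemma}\label{van}
If $u$ has an anisotropic singularity at $0$, then $\partial_ru$ vanishes somewhere on every sufficiently small sphere $\partial B_r$.
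\end{lemma}

\begin{proof}
Suppose $\partial_ru<0$ on $\partial B_{r_j}$, with $r_j\to0$. For fixed $R$, the minimum of $u$ over $\{r_j\le|x|\le R\}$ is then attained on $\partial B_R$, so $u$ is bounded from below near $0$. If $\partial_ru>0$ on such spheres, $u$ is bounded from above in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(i)]
For $q\ge q_c$, Lemma \ref{up} excludes anisotropic singularities. Suppose that they occur for solutions $u_j$ with exponents $q_j\uparrow q_c$. Choose $\delta_j<n/m<a_j<\gamma_j$ with $\delta_j,\gamma_j\to n/m$. By Theorem \ref{A}(i), $r^{\gamma_j}G_j\to0$ as $r\to0$. By Proposition \ref{rem}, $r^{\delta_j}G_j$ is unbounded.

Apply Lemma \ref{peak} to each $u_j$, and select a radius less than $1/j$ at which Lemma \ref{van} holds. Since $\Lambda$ is continuous in $q$, a subsequence of the rescaled functions converges in $C^1_{loc}(\RS)$. The limit $v$ is nonconstant and satisfies
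\[
\Delta_pv=\eps|\nabla v|^{q_c},\qquad|\nabla v|\le|x|^{-n/m},
\]
for some $\eps\ge0$. Moreover $\partial_rv$ vanishes somewhere on $\partial B_1$.

If $\eps>0$, a positive multiple of $v$ contradicts Theorem \ref{B}(i). If $\eps=0$, (K1) gives $v=c_1+c_2\mu$ with $c_2\ne0$, so $\partial_rv$ does not vanish, again a contradiction. The assertion on radial symmetry follows from Theorem \ref{B}.
\end{proof}

\subsection{Separable solutions}

\begin{proof}[Proof of Theorem \ref{D}(ii)]
The hypothesis means $\beta>\beta_*$. We look for $u=r^{-\beta}\omega(\phi)$, where $\phi\in[0,\pi]$ is the polar angle. With $b=m(\beta+1)-n$ and $\rho=(\beta^2\omega^2+\omega'^2)^{1/2}$, the equation is
\begin{equation}\label{ode}
F'=(\sin\phi)^{n-1}\big(\rho^q-b\beta\rho^{p-2}\omega\big),\qquad F:=(\sin\phi)^{n-1}\rho^{p-2}\omega' .
\end{equation}
For $\tau>0$, let $\omega_\tau$ be the maximal solution with $\omega(0)=-\tau$, $\omega'(0)=0$. Since $\rho(0)>0$, the contraction principle for the integrated equation gives existence, uniqueness and continuous dependence.

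Write $\beta\omega=-\rho\cos\theta$ and $\omega'=\rho\sin\theta$, with $\theta(0)=0$. Setting $f=\rho^s$ and $D=m\sin^2\theta+\cos^2\theta$, we find
\begin{align}
D\theta'&=m\beta\sin^2\theta+b\cos^2\theta-(n-1)\cot\phi\sin\theta\cos\theta+f\cos\theta,\label{th}\\
D(\ln\rho)'&=\sin\theta\,\big[(b-\beta)\cos\theta-(n-1)\cot\phi\sin\theta+f\big].\label{rho}
\end{align}
By \eqref{rho}, $\rho$ does not reach $0$ in $(0,\pi)$. Let $\mathcal T$ be the set of $\tau$ for which $\theta$ takes the value $\pi$ in $(0,\pi)$, and let $\phi_\tau$ be the first point where it does.\smallskip

\noindent{\it Step 1: small $\tau$ belong to $\mathcal T$.} As $\tau\to0$, $\omega_\tau/\tau$ tends to the solution of \eqref{ode} without the term $\rho^q$. Its angle $\theta_\beta$ solves \eqref{th} with $f=0$, and $\theta_\beta'(0)=b/n$.

For the exponent $\beta_*$ this solution is a negative multiple of $\psi$, so $\cos\theta$ first vanishes at $\phi=\pi/2$. Since $\theta'>0$ when $\cos\theta=0$, we have $\theta_{\beta_*}(\pi/2)=\pi/2$. This forces $b>0$ at $\beta_*$, since otherwise $\theta_{\beta_*}\le0$. Hence $b>0$ for our $\beta$, that is, $q<q_c$. The right side of \eqref{th} increases strictly with $\beta$, so $\theta_\beta(\pi/2)>\pi/2$.

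Suppose $\theta_\beta<\pi$ on $(0,\pi)$. Then $\tilde\theta(\phi)=\pi-\theta_\beta(\pi-\phi)$ solves the same equation and is positive. Comparing at $\pi/2$, we get $\tilde\theta<\theta_\beta$ on $(0,\pi)$. The function $\sin\theta\cos\theta/D$ is increasing for small $\theta$, so $d=\theta_\beta-\tilde\theta$ satisfies $d'\le Cd$ near $0$. As $d(0+)=0$, this gives $d\le0$ near $0$, a contradiction. So $\theta_\beta$ reaches $\pi$ in $(0,\pi)$, with slope $b>0$, and the claim follows.\smallskip

\noindent{\it Step 2: $\mathcal T$ is open.} Let $\tau\in\mathcal T$. Since $\theta'>0$ where $\theta=0$, we have $0<\theta<\pi$ on $(0,\phi_\tau)$. At $\phi_\tau$, $\theta'=b-f\ge0$. If $f=b$ there, uniqueness makes $\omega_\tau$ equal to the positive constant $b^a/\beta$, which is false. Thus the crossing is transversal, and $\rho(\phi_\tau)<b^a$.\smallskip

\noindent{\it Step 3: $\rho\le C$ on $[0,\phi_\tau]$, uniformly for $\tau\in\mathcal T$.} By \eqref{rho},
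\begin{equation}\label{low}
(\ln\rho)'\ge-C-\frac{n-1}m(\cot\phi)_+\sin^2\theta .
\end{equation}
Integrating up to $\phi_\tau$ gives $f\le C\phi^{-\sigma}$, where $\sigma=s(n-1)/m<1$ because $q<q_c$. By \eqref{th}, $\theta'\le C\phi^{-\sigma}$ as long as $\phi,\theta\le\pi/2$. Hence there is $\phi_0>0$, independent of $\tau$, such that $\phi_\tau>\phi_0$ and $\theta\le C\phi^{1-\sigma}$ on $[0,\phi_0]$. The right side of \eqref{low} is then bounded in $L^1$, and the claim follows.\smallskip

\noindent{\it Step 4: conclusion.} By Step 3, $\tau^*=\sup\mathcal T$ is finite, and by Step 2, $\tau^*\notin\mathcal T$. Let $\tau_j\uparrow\tau^*$ in $\mathcal T$. If a subsequence of $\phi_{\tau_j}$ had a limit less than $\pi$, Step 3 and continuous dependence would give $\tau^*\in\mathcal T$. So $\phi_{\tau_j}\to\pi$.

It follows that $\omega=\omega_{\tau^*}$ is defined and nondecreasing on $[0,\pi)$, with $\rho\le C$. Integrating \eqref{ode} for $\omega_{\tau_j}$ from $\phi$ to $\phi_{\tau_j}$ and passing to the limit, we get $0\le F(\phi)\le C(\pi-\phi)^n$. Thus $F$ and $\omega'$ tend to $0$ at $\pi$, and $u$ is a $C^1$ solution in $\RS$. Finally $\omega(0)<0$, and integrating \eqref{ode} over $(0,\pi)$ shows that $\omega$ is positive somewhere.
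\end{proof}

\subsection{The exact threshold in the plane}

We use the theorem of Hartman and Wintner \cite{HW}. If $w$ is a nonconstant $C^2$ solution of $\Delta w=B\cdot\nabla w$ in a plane domain, with $B$ locally bounded, then the zeros of $\nabla w$ are isolated and have negative index. In particular $\nabla w$ takes every direction on each small circle around a zero. This applies to solutions of \eqref{E} with $N=p=2$, and to differences of two solutions.

\begin{proof}[Proof of Theorem \ref{Pl}]
By Theorems \ref{B} and \ref{D}, it suffices to exclude anisotropic singularities for $3/2\le q<2$. In this range $0<\beta\le1$ and $0<s<1$. Suppose that $u$ has one. In polar coordinates, with $t=\ln r$, put
\[
Z=(X,Y)=-r^\beta(u_t,u_\phi),\qquad\rho=|Z|=r^a|\nabla u|\le C,\qquad E(Z)=a\rho^{1-s}-X .
\]
If $J$ denotes the rotation by $\pi/2$, equation \eqref{E} becomes
\begin{equation}\label{Z}
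Z_t=J\big(Z_\phi-W(Z)\big),\qquad W=(-\beta Y,\ \beta X-\rho^q)=\rho^qJ\nabla E .
\end{equation}
By Lemma \ref{van}, $X$ vanishes somewhere on every small circle.\smallskip

\noindent{\it Step 1: nonconstant periodic orbits of $Z'=W(Z)$ have period $T>2\pi$.} The zeros of $W$ are $0$ and the saddle point $Z_c=(\beta^a,0)$, so such an orbit surrounds $0$. The argument of $Z$ has derivative $\beta-X\rho^{s-1}$, which is positive when $X=0$. The orbit therefore turns once counterclockwise, and
\[
\beta T=2\pi+\int_0^TX\rho^{s-1}.
\]
Moreover
\[
(\rho^{s-1}Y)'=\beta X\rho^{s-1}-\rho^{2s}+(1-s)\rho^{2s-2}Y^2\le\beta X\rho^{s-1}-s\rho^{2s}.
\]
So the integral is positive, and $T>2\pi/\beta\ge2\pi$.\smallskip

\noindent{\it Step 2: $Z\to0$ uniformly as $t\to-\infty$.} Limits of the translates $Z(\cdot+t_j,\cdot)$, $t_j\to-\infty$, are the fields of solutions in $\R^2\setminus\{0\}$. Their first component vanishes somewhere on every circle. Suppose that some limit is not identically zero.

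The set $\{E\le0\}$ consists of the origin and of a closed set on which $X>0$. By connectedness, the nonzero limit cannot take all its values in this set. Hence
\[
E^*=\limsup_{t\to-\infty}\max_\phi E(Z)>0.
\]
There is a limit $\tilde Z$, associated with a solution $v$, such that $E(\tilde Z)\le E^*$ everywhere, with equality at some point $x_0=(t_0,\phi_0)$.

Let $\bar Z(\phi)$ solve $\bar Z'=W(\bar Z)$ with $\bar Z(\phi_0)=\tilde Z(x_0)$. It is the field of the local solution $V=\beta^{-1}r^{-\beta}\bar X(\phi)$. We have $E(\bar Z)\equiv E^*$ and $\nabla(v-V)(x_0)=0$.

If $v-V$ is not constant near $x_0$, then $\tilde Z-\bar Z$ is nonzero and takes every direction on small circles around $x_0$. When $\tilde Z(x_0)\ne Z_c$, choose the direction of $\nabla E(\tilde Z(x_0))$. When $\tilde Z(x_0)=Z_c$, we have $\bar Z\equiv Z_c$, and we choose the direction $(0,1)$. In both cases we find points where $E(\tilde Z)>E^*$, which is impossible.

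So $\tilde Z=\bar Z$ near $x_0$, and the set $\{E(\tilde Z)=E^*\}$ is open and closed. Therefore $\tilde Z$ is independent of $t$ and is a $2\pi$-periodic solution of $Z'=W(Z)$. By Step 1 it equals $Z_c$, whose first component does not vanish. This is a contradiction.\smallskip

\noindent{\it Step 3: $\nabla u$ has winding number $2$ on circles $|x|=r_j\to0$.} Since $u$ is unbounded and $a\le2$, Lemma \ref{peak} applies with $\delta=1/2$ and $\gamma=5/2$. By Step 2, a subsequence of the $v_j$ converges to a nonconstant harmonic function. The growth bounds leave only the functions
\[
c_1+c_2\ln|x|+\frac{\xi\cdot x}{|x|^2}.
\]
The radial derivative of the limit vanishes somewhere on every circle, so $c_2=0$ and $\xi\ne0$. The gradient of this dipole does not vanish and has winding number $2$.\smallskip

\noindent{\it Step 4: conclusion.} On a small disc $\{\rho\le\rho_0\}$, $E$ increases strictly along rays from $E(0)=0$. Its small positive level sets in this disc are periodic orbits of $W$. Fix $j$ so large that Step 3 holds and $\rho<\rho_0$ in $\{0<|x|\le r_j\}$.

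By Sard's theorem, choose a small regular value $e_0>0$ of $\mathcal E=E(Z)$, less than the minimum of $\mathcal E$ on $|x|=r_j$. By Step 2, one component of $\{\mathcal E<e_0\}$ contains a punctured neighbourhood of $0$. Its outer boundary $\Gamma\subset B_{r_j}$ is a smooth Jordan curve around $0$, along which $\nabla\mathcal E$ points outward.

The zeros of $\nabla u$ between $\Gamma$ and $\partial B_{r_j}$ have negative index. So $\nabla u$ has winding number at least $2$ along $\Gamma$. Since $Z$ is $-r^a\nabla u$ written in the polar frame, $Z$ has winding number $k\ge1$ along $\Gamma$.

Parametrize $\Gamma$ counterclockwise by $(\dot t,\dot\phi)=(-\mathcal E_\phi,\mathcal E_t)$, and put $\eta=Z_\phi-W(Z)$. By \eqref{Z}, $\mathcal E_\phi=\nabla E\cdot\eta$ and $\mathcal E_t=\nabla E\cdot J\eta$. Hence
\[
\dot Z=\dot\phi\,W+(\nabla E\cdot J\eta)\eta-(\nabla E\cdot\eta)J\eta=\big(\dot\phi-\rho^{-q}|\eta|^2\big)W(Z).
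\]
Along $\Gamma$, the point $Z$ moves on the periodic orbit $\{E=e_0\}$, of period $T$, and winds $k$ times. Integrating over $\Gamma$ gives
\[
kT=\oint_\Gamma\big(\dot\phi-\rho^{-q}|\eta|^2\big)\le2\pi .
\]
This contradicts Step 1.
\end{proof}

\end{document}
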